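\documentclass{elsart}
\usepackage{amssymb,amsmath,bm}
\usepackage{cite}

\newcommand\mat[1]{\bm{\mathrm{#1}}}
\newcommand\Bin{\mathrm{Bin}}

\begin{document}

\begin{frontmatter}
\title{Cryptanalysis of an image encryption scheme based on total
shuffling with a single chosen plain-image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many chaotic image ciphers shuffle the rows and columns of an image
and then mask it with a keystream. Two such schemes, due to Gao and
Chen, were broken with $\lceil\log_{256}(MN)\rceil+1$ chosen
plain-images of size $M\times N$, and later work on the same structure
lowered this number to two. This paper shows that one is enough,
because the cipher-image under attack can replace the second. The
whole equivalent key is recovered exactly, in polynomial time and with
high probability, whenever vertically adjacent pixels of the unknown
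image agree slightly more often than chance along each row and column.
The excess required is of order $\sqrt{\ln(MN)/\min(M,N)}$, and this
order is proved optimal for attacks that do not exploit the chaotic
generators.
\begin{keyword}
Chaotic encryption, image encryption, chosen-plaintext attack,
row and column permutation, unicity distance, cryptanalysis
\end{keyword}
\end{abstract}
\end{frontmatter}

\section{Introduction}

Digital images are large and highly redundant, and many ciphers have
been designed specifically for them. A common design uses chaotic
systems to produce a secret permutation of the pixels and a keystream
that hides their values. The two schemes of Gao and Chen
\cite{gaoA,gaoB} are of this kind. Arroyo et al.\ \cite{arroyo} broke
both with $\lceil\log_{256}(MN)\rceil+1$ chosen plain-images: a
constant image exposes the keystream, and the general attack on
permutation-only ciphers \cite{li08} exposes the permutation. Rhouma
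and Belghith \cite{rhouma} broke the scheme of \cite{gaoB} with three
plaintext/ciphertext pairs.

The general attack was refined in \cite{lilo,jolfaei}. Fewer images
are needed when whole rows and columns are permuted \cite{lilinlu}.
For such a permutation followed by an XOR mask, El Hanouti et al.\
\cite{hanouti} gave an attack with two chosen plain-images. They also
gave a one-image variant, but it relies on the short period of the
keystream in the cipher they study. As far as we know, two is the best
count available for an unrestricted keystream. There is an evident
obstacle to going lower, since a single plaintext/ciphertext pair is
consistent with every permutation.

However, an attacker who wants to decrypt something also holds the
cipher-image to be decrypted. We construct one chosen plain-image
which, together with that cipher-image, yields the entire equivalent
key. The guarantee holds for every key and for every unknown image
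that satisfies an explicit counting condition, with no statistical
model of images. The attack also recognizes its own failures, so a
second chosen plain-image is requested only when the first has not
sufficed. A lower bound shows that the condition is as weak as
possible, up to a constant factor.

Two of the ideas used are old. Redundancy of the plaintext is the
classical tool against a reused keystream \cite{shannon,mason}, and
the similarity of neighboring lines has been used heuristically to
reorder shuffled images that carry no mask \cite{kuhn,liyanyu,lilinlu}.
The new ingredient is a chosen image that erases the similarity between
all non-adjacent rows, keeps half of it between adjacent rows, and at
the same time labels the columns.

Section~\ref{sec:scheme} recalls the cipher, and
Sec.~\ref{sec:weak} isolates the weaknesses that we use.
Section~\ref{sec:attack} contains the attack, its analysis, the lower
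bound and two extensions to more general shuffles. Conclusions are
drawn in Sec.~\ref{sec:concl}.

\section{The encryption scheme}
\label{sec:scheme}

We follow the description in \cite{arroyo}. An image is an $M\times N$
matrix of bytes, and a plain-image $\mat{I}$ becomes a cipher-image
$\mat{I}'$ in two stages.

\begin{itemize}
\item \textit{Shuffling procedure}

The logistic map produces a permutation $u$ of $\{1,\dots,M\}$ and a
permutation $v$ of $\{1,\dots,N\}$. The shuffled image
$\mat{I}^*=\pi(\mat{I})$, where $\pi=(u,v)$, is given by
$I^*(u(i),v(j))=I(i,j)$.

\item \textit{Masking procedure}

With the pixels numbered in raster order,
$I'(k)=I^*(k)\oplus B(k)\oplus I'(k-1)$ for $k=1,\dots,MN$, where
$I'(0)=128$. The keystream $\mat{B}$ comes from the Lorenz and Chen
systems in \cite{gaoA} and from a hyper-chaotic system in \cite{gaoB}.
\end{itemize}

The pair $(\pi,\mat{B})$ is the same for all images encrypted under
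one key, and we call it the equivalent key. Nothing is assumed about
the way it is generated, so both schemes are covered. Throughout,
\[
K=\max(M,N),\quad \mu=\min(M,N),\quad
n=\lfloor N/2\rfloor,\quad h=\lfloor (M-1)/2\rfloor ,
\]
and degenerate sizes are excluded by assuming $\mu\ge5$ and
$K\le2^{\mu}$.

\section{Design weaknesses}
\label{sec:weak}

Three properties of the design are combined in the attack.

\subsection{Cancellation of the keystream}

The chaining involves no secret. Anyone can compute
$\tilde I(k)=I'(k)\oplus I'(k-1)$, which carries the same information
as $\mat{I}'$ and satisfies $\tilde{\mat{I}}=\pi(\mat{I})\oplus\mat{B}$.
Let $\mat{T}$ be the unknown plain-image of an intercepted
cipher-image, and let $\mat{X}$ be a chosen plain-image. The attacker
then knows
\begin{equation}
\mat{Y}=\tilde{\mat{X}}\oplus\tilde{\mat{T}}=\pi(\mat{X}\oplus\mat{T}).
\label{eq:Y}
\end{equation}
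Once $\pi$ has been found, everything else follows from
\begin{equation}
\mat{B}=\tilde{\mat{X}}\oplus\pi(\mat{X}),\qquad
\mat{T}=\pi^{-1}(\mat{Y})\oplus\mat{X}.
\label{eq:finish}
\end{equation}

\subsection{Invariance of the similarity between rows}

Fix a set $S$ of bytes, and put $p=|S|/256$, with $0<p<1$. We say that
two bytes \emph{agree} if their XOR lies in $S$. The main example is
$S=\{0,\dots,15\}$, for which $p=1/16$ and agreement means equality of
the four leading bits. Define
\[
s_{\mat{I}}(i,i')=\#\{j: I(i,j)\oplus I(i',j)\in S\}.
\]
This count does not depend on the order of the columns, so
\begin{equation}
s_{\pi(\mat{I})}(u(i),u(i'))=s_{\mat{I}}(i,i').
\label{eq:inv}
\end{equation}

\subsection{Redundancy left in the plain-image}

Images are encrypted without compression. To measure their redundancy,
put $\Delta I(i,j)=I(i,j)\oplus I(i+1,j)$ for $1\le i<M$, and color
this $(M-1)\times N$ array like a chessboard. The cells of one color
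are grouped by rows and those of the other by columns:
\[
E_i=\{j: i+j\text{ even}\},\qquad F_j=\{i<M: i+j\text{ odd}\}.
\]
The $M+N-1$ sets $\{i\}\times E_i$ and $F_j\times\{j\}$ partition the
array, and we call them \emph{half-lines}. Note that
$|E_i|\in\{n,N-n\}$ and $h\le|F_j|\le M/2$.

For $p<\alpha\le1$, an image $\mat{T}$ is called
\emph{$\alpha$-regular} if, on every half-line, at least a fraction
$\alpha$ of the values $\Delta T(i,j)$ lie in $S$. For white noise the
expected fraction is $p$, so $\varepsilon=\alpha-p$ is the excess over
chance. Nothing is required of horizontal neighbors or of non-adjacent
rows.

Shuffling alone can hide a regular image. If $S=\{0,\dots,15\}$ and
all pixels of $\mat{T}$ share their four leading bits, then every
shuffle of $\mat{T}$ is $1$-regular. Therefore, removing the mask with
a constant image and then sorting the lines by similarity cannot
succeed on all regular images.

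\section{Chosen-plaintext attack}
\label{sec:attack}

We now recover $(\pi,\mat{B})$ and $\mat{T}$ with one chosen
plain-image. Below, $\Bin(\ell,p)$ is a binomial random variable and
$D(x\|p)=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}$. We use Hoeffding's
inequalities \cite{hoeffding}: for $p\le x\le1$,
\begin{equation}
\Pr[\Bin(\ell,p)\ge x\ell]\le e^{-\ell D(x\|p)}\le e^{-2\ell(x-p)^2},
\label{eq:hoeff}
\end{equation}
and the same bounds hold for $\Pr[\Bin(\ell,p)\le x\ell]$ when
$0\le x\le p$.

\subsection{The chosen plain-image}
\label{sec:wall}

Draw independent uniform bytes $W(k,j)$ and set
\begin{equation}
X(i,j)=W\bigl(\lfloor (i+j)/2\rfloor,\,j\bigr).
\label{eq:X}
\end{equation}
This image is a wall of upright bricks, each two pixels high and of a
random gray level, with neighboring columns offset by one pixel. It
has the following properties.

\begin{itemize}
\item[(P1)] The columns of $\mat{X}$ are independent.
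\item[(P2)] $\Delta X(i,j)=0$ whenever $i+j$ is even.
\item[(P3)] For each $j$, the bytes $\Delta X(i,j)$, $i\in F_j$, are
independent and uniform.
\item[(P4)] If $|i-i'|\ge2$, the $N$ bytes $X(i,j)\oplus X(i',j)$ are
independent and uniform.
\end{itemize}

Properties (P1) and (P2) are immediate from (\ref{eq:X}). The bytes in
(P3) are $W(k,j)\oplus W(k+1,j)$ for consecutive values of $k$, and
each involves a uniform byte absent from the preceding ones. In (P4)
the two pixels belong to different bricks, and (P1) gives the
independence.

\subsection{Recovery of the equivalent key}
\label{sec:alg}

The parameters of the attack are $S$, $\alpha$ and a threshold $t$.

\begin{itemize}
\item \textit{Step 1.} Obtain the cipher-image of $\mat{X}$ and
compute $\mat{Y}$ by (\ref{eq:Y}).

\item \textit{Step 2.} Form the graph on $\{1,\dots,M\}$ in which
$a\ne a'$ are joined when $s_{\mat{Y}}(a,a')\ge t$. If it is not a
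path through all $M$ vertices, report failure. Otherwise the path can
be listed as $a_1,\dots,a_M$ in two directions.

\item \textit{Step 3.} For each of the two listings put
$Z(i,b)=Y(a_i,b)$, and say that column $b$ \emph{fits} index $j$ if
\[
\#\{i\in F_j:\Delta Z(i,b)\oplus\Delta X(i,j)\in S\}\ge\alpha|F_j|.
\]
Accept the listing if this relation is a bijection between the $N$
columns and the $N$ indices. Report failure unless exactly one listing
is accepted.

\item \textit{Step 4.} For the accepted listing, take $u(i)=a_i$ and
take $v(j)$ to be the column that fits $j$. Output $\pi=(u,v)$
together with $\mat{B}$ and $\mat{T}$ from (\ref{eq:finish}).
\end{itemize}

Steps 2 and 3 dominate the cost, with at most $M^2N/2+MN^2$ tests of
membership in $S$. This is about $2.5\times10^7$ for a $256\times256$
image. Since $\mat{X}$ does not depend on the parameters, a fixed list
of triples $(S,\alpha,t)$ can be tried on the same data, at the price
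of adding their error probabilities.

\subsection{Probability of success}
\label{sec:prob}

Fix any equivalent key and any image $\mat{T}$, so that the only
randomness is the attacker's own choice of $\mat{X}$. Let
$\mat{V}=\mat{X}\oplus\mat{T}$. Whatever the outcome of Step 2, denote
by $\mat{Z}^+$ and $\mat{Z}^-$ the arrays given by the true listing
$u(1),\dots,u(M)$ and by its reverse. They satisfy
\begin{equation}
\Delta Z^+(i,v(l))=\Delta V(i,l),\qquad
\Delta Z^-(i,v(l))=\Delta V(M-i,l).
\label{eq:Z}
\end{equation}
We first bound the probabilities of three events that could mislead
the attack.

\textit{Event $A_1$: $s_{\mat{V}}(i,i')\ge t$ for some $i,i'$ with
$|i-i'|\ge2$.} XOR with fixed bytes preserves independence and
uniformity. By (P4), $s_{\mat{V}}(i,i')$ therefore has the law of
$\Bin(N,p)$, however similar the two rows of $\mat{T}$ may be. Thus
$\Pr[A_1]\le\frac{M^2}{2}\Pr[\Bin(N,p)\ge t]$.

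\textit{Event $A_2$: in $\mat{Z}^+$ or $\mat{Z}^-$, column $v(l)$ fits
$j$ for some $l\ne j$.} By (\ref{eq:Z}), column $v(l)$ depends only on
column $l$ of $\mat{X}$. Conditionally on that column, (P1) and (P3)
show that the count in Step 3 has the law of $\Bin(|F_j|,p)$. There
are fewer than $2N^2$ such tests, so
$\Pr[A_2]\le2N^2e^{-hD(\alpha\|p)}$.

\textit{Event $A_3$: in $\mat{Z}^-$, column $v(j)$ fits $j$ for every
$j$.} The bytes tested for index $j$ are
\[
\Delta X(i,j)\oplus\Delta X(M-i,j)\oplus\Delta T(M-i,j),
\qquad i\in F_j .
\]
At least $n$ indices $j$ have $M/2\notin F_j$. For such a $j$ and any
$i\in F_j$ we have $M-i\ne i$, so $\Delta X(M-i,j)$ is either zero or
independent of $\Delta X(i,j)$, by (P2) and (P3). Each tested byte is
then uniform, and the count has mean $p|F_j|$. By Markov's inequality
the test is passed with probability at most $p/\alpha$. Tests for
different $j$ are independent by (P1), so $\Pr[A_3]\le(p/\alpha)^n$.

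The union of the three events thus has probability at most
\begin{equation}
\delta_0=\frac{M^2}{2}\Pr[\Bin(N,p)\ge t]+2N^2e^{-hD(\alpha\|p)}
+\Bigl(\frac p\alpha\Bigr)^n .
\label{eq:d0}
\end{equation}
Suppose that none of them occurs. By (\ref{eq:inv}), every edge found
in Step 2 has the form $\{u(i),u(i+1)\}$. If the graph is a path
through all vertices, it is therefore the true path, and the two
listings give $\mat{Z}^+$ and $\mat{Z}^-$. In both arrays the only
column that can fit $j$ is $v(j)$. In $\mat{Z}^-$ some index has no
fitting column, so that listing is rejected. Hence any output of
Step 4 is correct. Regularity has not been used so far.

Now let $\mat{T}$ be $\alpha$-regular, and consider one more event.

\textit{Event $A_4$: $s_{\mat{V}}(i,i+1)<t$ for some $i$.} Put
$\nu=|E_i|$. For $j\in E_i$, (P2) gives
$\Delta V(i,j)=\Delta T(i,j)$, so these columns contribute at least
$\alpha\nu$ agreements. By (P1) and (P3), the other columns contribute
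a number with the law of $\Bin(N-\nu,p)$. Thus $\Pr[A_4]$ is at most
\begin{equation}
\delta_1=M\max_{\nu\in\{n,N-n\}}\Pr[\alpha\nu+\Bin(N-\nu,p)<t].
\label{eq:d1}
\end{equation}
If none of the four events occurs, Step 2 finds the whole path. In
$\mat{Z}^+$ the bytes tested for column $v(j)$ and index $j$ are
$\Delta T(i,j)$, $i\in F_j$, so $v(j)$ fits $j$ by regularity. The true
listing is accepted, and we have proved the main result.

\medskip\noindent\textbf{Theorem 1.} \textit{For every equivalent key
and every image $\mat{T}$, the attack gives a wrong output with
probability at most $\delta_0$. If $\mat{T}$ is $\alpha$-regular, it
outputs exactly $\pi$, $\mat{B}$ and $\mat{T}$, using one chosen
plain-image, with probability at least $1-\delta_0-\delta_1$.}
\medskip

To get a closed form, take $t=pN+\varepsilon n/2$. Both binomial tails
in (\ref{eq:d0}) and (\ref{eq:d1}) then require a deviation of at
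least $\varepsilon n/2$ from the mean in at most $N$ trials. Since
$N\le2n+1\le5n/2$, each is at most
$e^{-\varepsilon^2n^2/(2N)}\le e^{-\varepsilon^2n/5}$. Moreover
$D(\alpha\|p)\ge2\varepsilon^2$, $p/\alpha\le e^{-\varepsilon}$ and
$\min(n,h)\ge(\mu-2)/2\ge3\mu/10$. As $M^2/2+2N^2+1+M\le3K^2$, we
obtain
\begin{equation}
\delta_0+\delta_1\le3K^2e^{-3\varepsilon^2\mu/50},
\quad\text{which is at most }\frac3K\text{ if }
\varepsilon^2\ge\frac{50\ln K}{\mu}.
\label{eq:upper}
\end{equation}
For square images, the excess needed thus tends to zero as the size
grows.

For concrete sizes it is better to apply the first bound of
(\ref{eq:hoeff}) directly. Let $M=N=256$, $p=1/16$, $\alpha=3/8$ and
$t=48$. Then $\delta_1=0$, because $\alpha n=t$. Since
$D(\frac3{16}\|\frac1{16})>0.0897$, the first term of $\delta_0$ is
below $2^{15}e^{-22.96}<3.6\times10^{-6}$, and the other two are below
$10^{-15}$. Table~\ref{tab:bounds} gives the same calculation for
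other sizes. Its entries are proved bounds, not measurements.

\begin{table}[!ht]
\caption{Guarantees with one chosen plain-image for
$S=\{0,\dots,15\}$. The agreement rate of white noise is $1/16$.}
\label{tab:bounds}
\centering
\begin{tabular}{c|c|c|c|c}
\hline
Size & $\alpha$ & $t$ & $\delta_0+\delta_1$ &
Images used in \cite{arroyo}\\\hline
$256\times256$   & $3/8$  & $48$  & $<4\times10^{-6}$ & 3\\
$512\times512$   & $5/16$ & $80$  & $<2\times10^{-7}$ & 4\\
$1024\times1024$ & $1/4$  & $128$ & $<2\times10^{-6}$ & 4\\
$4096\times4096$ & $5/32$ & $384$ & $<6\times10^{-6}$ & 4\\\hline
\end{tabular}
\end{table}

Not every image is regular. A sharp horizontal edge across the full
width, for instance, can violate the condition. One regular image
among those intercepted is enough, since the key then decrypts the
others. If the attack reports failure, the known two-image method
\cite{hanouti,lilinlu} completes it without wasting the first query.
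Indeed, Fisher and Isaak \cite{fisher} show that for
$\mu\le K\le256^\mu-\mu$ there is a $K\times\mu$ matrix of bytes whose
rows are distinct and whose columns have distinct histograms. Let
$\mat{J}$ be this matrix or its transpose. The cipher-images of
$\mat{X}$ and $\mat{X}\oplus\mat{J}$ give $\pi(\mat{J})$. The
histograms identify one of $u$ and $v$, after which the distinct lines
identify the other. The combined attack is correct with probability at
least $1-\delta_0$ for every $\mat{T}$, and never uses more than two
chosen plain-images.

\subsection{Optimality}

Consider attacks which, like ours and that of \cite{arroyo}, must work
for every equivalent key. A guarantee for all keys and all images in a
set $\mathcal{T}$ also holds on average. We may therefore take $\pi$,
$\mat{B}$ and $\mat{T}\in\mathcal{T}$ to be independent and uniform.
Then $\tilde{\mat{T}}$ is independent of $(\pi,\mat{T})$, so the
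intercepted cipher-image alone is useless and the one chosen
plain-image cannot be dropped. We next show, by a counting form of
Shannon's unicity argument \cite{shannon}, that the excess in
(\ref{eq:upper}) cannot be lowered by more than a constant factor.

Write $|\mathcal{T}|=\rho\,256^{MN}$. The attacker has unlimited
computing power and may choose any $\mat{X}$ after seeing
$\tilde{\mat{T}}$. Condition on $\tilde{\mat{T}}$ and on the attacker's
random choices. Then $\mat{X}$ is fixed, $(\pi,\mat{T})$ is still
uniform, and the guess for $\mat{T}$ is a function of $\mat{Y}$. For a
given value of $\mat{Y}$, a successful pair $(\pi,\mat{T})$ has a
prescribed $\mat{T}$. The number of such pairs is thus at most the
number of shuffles that fix $\mat{Y}$. Summing over $\mat{Y}$ bounds
the number of successful pairs by $\sum_\pi256^{c(\pi)}$, where
$c(\pi)$ is the number of cycles of $\pi$ on the pixel positions.

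At most $K^{a+b}$ shuffles move exactly $a$ rows and $b$ columns. Each
of them moves at least $\max(aN,bM)\ge(a+b)\mu/2$ pixels, so that
$c(\pi)\le MN-(a+b)\mu/4$. Since $K4^{-\mu}\le2^{-\mu}\le1/32$,
\[
\sum_\pi256^{c(\pi)}\le256^{MN}\sum_{a,b\ge0}(K4^{-\mu})^{a+b}
<2\cdot256^{MN}.
\]
Dividing by the number $M!\,N!\,|\mathcal{T}|$ of all pairs gives
\begin{equation}
\Pr[\mat{T}\text{ is recovered}]\le\frac{2}{\rho\,M!\,N!}.
\label{eq:count}
\end{equation}
Recovering the key would recover $\mat{T}$, so the bound applies to
the key as well. The case $\rho=1$ shows that some hypothesis on
$\mat{T}$ is unavoidable.

Let $\mathcal{T}$ now be the set of $\alpha$-regular images, and put
$q=p(1-p)$. For a uniformly random image the values $\Delta T(i,j)$
are independent and uniform. The half-lines are disjoint, so $\rho$ is
the product of $\Pr[\Bin(\ell,p)\ge\alpha\ell]$ over their lengths
$\ell$. For $0<k<\ell$ one has
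$\binom{\ell}{k}\ge e^{\ell H(k/\ell)}/\sqrt{8k(1-k/\ell)}$, where $H$
is the binary entropy in nats \cite[Ch.~10, Lemma~7]{macwilliams}.
Hence
\[
\Pr[\Bin(\ell,p)=k]\ge e^{-\ell D(k/\ell\,\|\,p)}/\sqrt{2\ell},
\]
which is also true for $k=\ell$. Take $k=\lceil\alpha\ell\rceil$. From
$\ln y\le y-1$ we get $D(x\|p)\le(x-p)^2/q$, and so
$\ell D(k/\ell\,\|\,p)\le\ell(\varepsilon+1/\ell)^2/q
\le(\varepsilon^2\ell+3)/q$.

There are at most $2K$ half-lines, of total length at most $MN=\mu K$.
They satisfy $2|E_i|\le N+1\le eN$ and $2|F_j|\le M$. Therefore
\[
\ln\frac1\rho\le\frac{\varepsilon^2\mu K+6K}{q}
+\frac{M\ln N+N\ln M}{2}+\frac K2 .
\]
Put $\Lambda=M\ln M+N\ln N$. Then $M\ln N+N\ln M\le\Lambda$, because
$(M-N)(\ln M-\ln N)\ge0$. Also $\ln(M!\,N!)\ge\Lambda-2K$ and
$\Lambda\ge K\ln K$. The logarithm of the right side of
(\ref{eq:count}) is thus at most
$\varepsilon^2\mu K/q-\frac12K\ln K+(6/q+3)K$, which gives the
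following converse to (\ref{eq:upper}).

\medskip\noindent\textbf{Theorem 2.} \textit{Let the equivalent key
and the $(p+\varepsilon)$-regular image $\mat{T}$ be independent and
uniform, with $\varepsilon^2\le q\ln K/(4\mu)$. Any attack that uses
the cipher-image of $\mat{T}$ and one chosen plain-image recovers
$\mat{T}$ with probability at most
$\exp\bigl(-\frac14K\ln K+(6/q+3)K\bigr)$.}
\medskip

For fixed $S$ this bound tends to zero as $K\to\infty$. Exact recovery
with one chosen plain-image therefore becomes possible at
$\varepsilon$ of order $\sqrt{\ln K/\mu}$, and the attack of
Sec.~\ref{sec:alg} reaches this order in polynomial time.

\subsection{More general shuffling matrices}

The attack of \cite{arroyo} makes no use of the row and column
structure. We finish by showing that intercepted cipher-images also
save chosen plain-images when this structure is relaxed.

Suppose first that every row has its own column permutation, so that
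$I^*(u(i),v_i(j))=I(i,j)$. For $k=1,\dots,\lceil\log_{256}N\rceil$,
let $J_k(i,j)$ be the $k$-th digit of $j-1$ in base $256$, as in
\cite{li08}. Choose the image $\mat{X}$ of (\ref{eq:X}) and the images
$\mat{X}\oplus\mat{J}_k$. Their cipher-images give the
$\pi(\mat{J}_k)$, which display the original column of every position.
After the pixels in each row of $\mat{Y}$ are returned to their
columns, we are in the setting of Theorem 1 with $v$ the identity. The
same guarantees thus hold with $\lceil\log_{256}N\rceil+1$ chosen
plain-images. This is one fewer than in \cite{arroyo} for every size
in Table~\ref{tab:bounds}.

Suppose next that $\pi$ is an arbitrary permutation of the $MN$
positions. One chosen plain-image still suffices if $r$ cipher-images
are intercepted, although here we need a statistical model. We use the
idea of learning the pixel grid from correlations \cite{leroux}. Put
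$\chi(z)=1$ for bytes $z<128$ and $\chi(z)=-1$ otherwise, so that
$\chi(z\oplus z')=\chi(z)\chi(z')$. Assume that the unknown images
$\mat{T}_1,\dots,\mat{T}_r$ are independent and identically
distributed, and let $C(x,y)$ be the mean of
$\chi(T_1(x))\chi(T_1(y))$. Assume also that, for known
$\theta\ge\gamma>0$, we have $C(x,y)\ge\theta+\gamma$ for horizontal
and vertical neighbors, and $|C(x,y)|\le\theta-\gamma$ for all other
pairs of distinct positions. An example is $C=\lambda^{d}$, where $d$
is the grid distance and $0<\lambda<1$.

Choose $\mat{X}$ equal to $128$ at $(1,1)$ and $(1,2)$ and to $0$
elsewhere, and compute $\mat{Y}_k=\pi(\mat{X}\oplus\mat{T}_k)$. For
distinct positions $a=\pi(x)$ and $b=\pi(y)$, the average
\[
\hat C(a,b)=\frac1r\sum_{k=1}^r\chi(Y_k(a))\chi(Y_k(b))
\]
has mean $\chi(X(x))\chi(X(y))C(x,y)$. By (\ref{eq:hoeff}) it deviates
from this mean by $\gamma$ or more with probability at most
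$2e^{-r\gamma^2/2}$. Suppose that no pair does. Then the pairs with
$|\hat C|>\theta$ form a copy of the $M\times N$ grid, in which
$\hat C<0$ exactly on the edges leaving $\{(1,1),(1,2)\}$. Deleting
those edges isolates this pair, and its vertex of degree two in the
grid is $(1,1)$. The corner $(1,N)$ is the only corner at distance
$N-1$ from $(1,1)$ and $N-2$ from $(1,2)$. Finally, every position
$(i,j)$ is determined by its distances $i+j-2$ and $i-1+N-j$ from
these two corners.

Hence $\pi$, and with it $\mat{B}$, is recovered in $O(r(MN)^2)$
operations with probability at least $1-(MN)^2e^{-r\gamma^2/2}$. For
fixed $\gamma$, it is enough to intercept $O(\log(MN))$ cipher-images.
This order is necessary. With its random choices fixed, an attack sees
one of $256^{(r+1)MN}$ possible inputs, while there are
$(MN)!\,256^{MN}$ equivalent keys. It thus finds a uniformly random
key with probability at most
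$256^{rMN}/(MN)!\le\bigl(e\,256^r/(MN)\bigr)^{MN}$.

\section{Conclusions}
\label{sec:concl}

The schemes of \cite{gaoA,gaoB}, and any other cipher that shuffles
rows and columns and then applies a reused XOR mask, lose their whole
equivalent key to one chosen plain-image as soon as the cipher-image
of one regular image is intercepted. Earlier attacks that work for
every keystream need at least two. The attack takes $O(MN(M+N))$
operations, and the redundancy that it requires is optimal in order of
magnitude. All these statements are analytical, and we have not
measured how often images from real collections are regular. Since the
chaotic systems play no role in the proofs, replacing them by stronger
generators would not repair the design.

\end{document}
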